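# A Short Proof of Induced Saturation in Hamming Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Call a graph $G$ induced-saturated for $H$ if it has no induced copy of $H$ but acquires one whenever a single edge is added or removed. Axenovich and Csikós (2019) proved that Cartesian products of $n$ large cliques have this property for all graphs $H$ in two infinite classes. Their argument treats edge addition with explicit coordinates and edge deletion with an edge-coloring criterion of Klavžar and Peterin.

This note gives a short, self-contained proof of both theorems. One embedding of $H$ with an extra edge settles edge deletion, and substituting one letter in this embedding settles edge addition. The proof also gives a necessary and sufficient form of the first theorem.

# 1 Introduction

Saturation problems, studied since the work of Erdős, Hajnal and Moon [6], concern graphs that avoid a given subgraph but contain it after any edge is added. Martin and Smith [10] introduced an induced version. A graph $G$ is *$H$-induced-saturated* if $G$ has no induced copy of $H$, while $G-e$ has one for every $e\in E(G)$ and $G+e$ has one for every $e\in E(\overline G)$.

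No finite graph is $P_4$-induced-saturated [10]. On the other hand, finite $H$-induced-saturated graphs were constructed for stars and odd cycles of length at least 5 by Behrens et al. [2], for paths on at least six vertices by Räty [11] and Dvořák [5], and for long even cycles by Choi [4]. If only deletions are considered, Liu [9] gave a computer-assisted proof that a suitable graph exists for every non-complete $H$, as conjectured by Fan, Hajebi, Hajebi and Spirkl [7].

We are concerned with the two main theorems of Axenovich and Csikós [1]. The *Hamming graph* $\square^nK_k$ has vertex set $\{0,\dots,k-1\}^n$, and its edges join tuples that differ in one position only. We write $\dim(H)\le n$ if $H$ is isomorphic to an induced subgraph of $\square^nK_k$ for some $k$. A *spider* is a union of paths, its *legs*, that have a common endpoint, its *head*, and are otherwise disjoint. For $n\ge3$, the classes considered in [1] are as follows.

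- A connected graph $H$ belongs to $\mathcal H(n)$ if, for some vertex $r$ of degree $n+1$, the graph $H-r$ has $n+1$ components and each has dimension at most $n-1$.

- A graph $H$ belongs to $\mathcal F(n)$ if $H=F\cup T$, where $\dim(F)\le n-1$, $T$ is a spider with $n+1$ legs of $n+2$ edges each, and the common vertices of $F$ and $T$ are exactly the leaves of $T$.

**Theorem A** (Axenovich and Csikós [1]). *If $n\ge3$ and $H\in\mathcal H(n)$, then $\square^nK_k$ is $H$-induced-saturated for all sufficiently large $k$.*

**Theorem B** (Axenovich and Csikós [1]). *If $n\ge3$ and $H\in\mathcal F(n)$, then $\square^nK_k$ is $H$-induced-saturated for all sufficiently large $k$.*

In [1], each theorem needs two constructions. Edge addition is handled by an embedding, checked by cases on pairs of vertices. Edge deletion is handled by an edge-coloring, checked by cases on induced paths and turned into an embedding by a theorem of Klavžar and Peterin [8]. Here each theorem needs one embedding, and neither colorings nor any outside results are used. The savings come from Lemma 2, which derives addition from deletion, and from giving each branch or leg its own letters, so that Observation 1 excludes most unwanted edges at once.

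Several ingredients are taken from [1]: the reduction by symmetry, the choice of the edges to add to and remove from $H$, the placement of branches in different hyperplanes using different letters, and the routing of legs one coordinate at a time. The closest later work that we know is by Bonamy, Groenland, Johnston, Morrison and Scott [3, Lemma 16]. They treat forests with a unique vertex of maximum degree by embedding them vertex by vertex in an infinite Hamming graph. The characterization for products of two cliques in [1, Theorem 12] is a separate result, which we do not discuss.

Section 2 contains the tools. Theorems A and B are proved in Sections 3 and 4. Section 5 gives some extensions, and Section 6 has concluding remarks.

# 2 Preliminaries on Hamming graphs

We call nonnegative integers *letters* and tuples of letters *words*, and we write $\mathbf 0$ for the all-zero word. The *distance* between two words is the number of positions in which they differ. An *embedding* of a graph in dimension $n$ assigns distinct words of length $n$ to its vertices so that two vertices are adjacent if and only if their words are at distance 1.

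Distances are preserved if we permute the positions, rename the letters of one position injectively, or insert a constant letter at a fixed position. In particular, any two pairs of vertices of $\square^nK_k$ at the same distance are equivalent under an automorphism.

**Observation 1.** *Let $X$ be a set of letters. A word with letters of $X$ in two positions is at distance at least 2 from every word with no letter of $X$.*

Fix pairwise disjoint infinite sets $X_0,\dots,X_n,Y$ of nonzero letters, and letters $a_i\in X_i$. Let $c(0)=1$ and $c(i)=i$ for $1\le i\le n$. Both proofs place a vertex $r$ and its neighbors $v_0,\dots,v_n$ in the same way:

$$r \text{ gets } \mathbf 0;\qquad v_i \text{ gets a letter of } X_i \text{ in position } c(i) \text{ and zeros elsewhere.}\tag{1}$$

Since $c(0)=c(1)$ is the only repeated value of $c$, these words induce the star with center $r$ together with the single extra edge $v_0v_1$.

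**Lemma 2.** *Let $n\ge2$, and let $r$ be a vertex of a graph $H$ whose neighbors $v_0,\dots,v_n$ are pairwise nonadjacent. Let $\sigma$ be an embedding of $H+v_0v_1$ in dimension $n$ that satisfies (1). Suppose that a set $S\subseteq V(H)\setminus\{r\}$ has the following properties:*

*i) $v_0$ is the only neighbor of $r$ in $S$;*

*ii) if $y\notin S\cup\{r\}$ is adjacent in $H$ to a vertex of $S$, then $\sigma(y)$ contains no zero.*

*Then $\square^nK_k$ is $H$-induced-saturated for all sufficiently large $k$.*

*Proof.* Choose a letter $b$ that $\sigma$ does not use. For $2\le q\le n$, obtain $\sigma_q$ from $\sigma$ by replacing $0$ with $b$ in positions $2,\dots,q$ of the words of $S$.

**Claim.** The map $\sigma_q$ embeds $H-rv_0$, with $r$ and $v_0$ at distance $q$.

Since $b$ is new, no distance decreases. A distance can increase only if exactly one of the two vertices is in $S$ and both words contain a zero. By i) and ii), the only edges of $H+v_0v_1$ that can be lost are therefore $rv_0$ and $v_0v_1$. Both are lost: the new word of $v_0$ has a letter of $X_0$ followed by $q-1$ letters $b$ and then zeros, so it is at distance $q$ from the words of $r$ and $v_1$. This proves the Claim.

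Let $G=\square^nK_k$, where $k$ exceeds every letter used by $\sigma,\sigma_2,\dots,\sigma_n$. Each neighborhood in $G$ is a union of $n$ cliques, so $G$ has no induced $K_{1,n+1}$ and hence no induced $H$. Deleting the edge $\sigma(v_0)\sigma(v_1)$ from $G$ creates an induced $H$. By the Claim, so does adding the edge $\sigma_q(r)\sigma_q(v_0)$. These pairs realize all the distances $1,\dots,n$, so every pair of vertices of $G$ is equivalent to one of them under an automorphism. $\square$

# 3 Proof of Theorem A

Let $H\in\mathcal H(n)$, and let $H_0,\dots,H_n$ be the components of $H-r$. Each $H_i$ contains exactly one neighbor $v_i$ of $r$.

Embed $H_i$ in dimension $n-1$, and rename letters so that $v_i$ gets the all-zero word and all nonzero letters lie in $X_i$. Then insert $a_i$ as the $c(i)$-th letter of each word of $H_i$. Assign $\mathbf 0$ to $r$, so that (1) holds.

Each $H_i$ is still embedded. Every vertex of $H_i-v_i$ has letters of $X_i$ in two positions, so by Observation 1 it is at distance at least 2 from all vertices outside $H_i$. The remaining pairs lie in $\{r,v_0,\dots,v_n\}$ and are covered by (1). Thus we have embedded $H+v_0v_1$. Lemma 2 applies with $S=V(H_0)$, whose only outside neighbor in $H$ is $r$. $\square$

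# 4 Proof of Theorem B

Let $H=F\cup T\in\mathcal F(n)$, and let $T$ have head $r$ and legs $L_0,\dots,L_n$. Write $L_i=y_i,w_i,\dots,v_i,r$, where $y_i\in V(F)$.

Embed $F$ in dimension $n-1$ with letters from $Y$, and append one fixed letter of $Y$ to all its words. Let $m(i)=c(i)$ for $i<n$ and $m(n)=1$, so that $m(i)\ne n$ and $c(i)\in\{m(i),n\}$. To place $L_i$, start from the word of $y_i$ and change one position per step as follows:

W1) write $a_i$ in position $n$, and then in position $m(i)$;

W2) write $0$ in each of the other $n-2$ positions;

W3) write $0$ in positions $m(i)$ and $n$, taking position $c(i)$ last.

This walk reaches $\mathbf 0$ in $n+2$ steps. We assign its words to the vertices of $L_i$ in order, and (1) holds. For example, if $n=3$, $i=2$ and $y_2$ has the word $(s,t,z)$, then the walk is

$$(s,t,z),\quad (s,t,a_2),\quad (s,a_2,a_2),\quad (0,a_2,a_2),\quad (0,a_2,0),\quad (0,0,0).$$

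**Claim.** This assignment is an embedding of $H+v_0v_1$.

Along a walk, no position returns to an earlier letter. Consecutive steps change different positions, because W2) is nonempty for $n\ge3$. Hence words at least two steps apart are at distance at least 2, and each leg is embedded.

Every vertex of $L_i$ strictly between $w_i$ and $v_i$ has $a_i$ in two positions. By Observation 1, it is at distance at least 2 from all vertices outside $L_i$. It remains to consider pairs in $U\cup W$, where

$$U=\{r,v_0,\dots,v_n\},\qquad W=V(F)\cup\{w_0,\dots,w_n\}.$$

The words of $U$ have at least $n-1\ge2$ zeros and those of $W$ have none, so Observation 1 separates $U$ from $W$. Pairs in $U$ are covered by (1), and pairs in $F$ by the choice of its embedding. Finally, $w_i$ differs from every other vertex of $W$ in position $n$, so it is adjacent to exactly those with the same first $n-1$ letters. The only such vertex is $y_i$, since these letters determine a vertex of $F$ and the leaves $y_0,\dots,y_n$ are distinct. This proves the Claim.

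Let $S$ be the set of interior vertices of $L_0$. Its outside neighbors in $H$ are $r$ and $y_0$, and the word of $y_0$ contains no zero. Lemma 2 completes the proof. $\square$

# 5 Further results

The argument of Section 3 works under a weaker hypothesis, which is also necessary.

**Proposition 3.** *Let $n\ge2$, and let $H$ be a connected graph with a vertex $r$ of degree $n+1$ such that $H-r$ has $n+1$ components $H_0,\dots,H_n$. Let $B_i$ be the subgraph induced by $V(H_i)\cup\{r\}$. Then $\square^nK_k$ is $H$-induced-saturated for all sufficiently large $k$ if and only if $\dim(B_i)\le n$ for every $i$.*

*Proof.* Suppose that $\dim(B_i)\le n$ for every $i$, and let $v_i$ be the neighbor of $r$ in $H_i$. Embed $B_i$ with $r$ at $\mathbf 0$ and with all nonzero letters in $X_i$, and permute the positions so that (1) holds. A vertex of $H_i-v_i$ is not adjacent to $r$, so it has letters of $X_i$ in two positions. The last paragraph of Section 3 now applies unchanged.

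Conversely, suppose that $\square^nK_k$ is $H$-induced-saturated for some $k\ge2$. The copy of $H$ created by deleting an edge contains both ends of that edge. Hence $\dim(H+f)\le n$ for some $f\in E(\overline H)$. Since $H+f$ has no induced $K_{1,n+1}$, the edge $f$ joins two neighbors of $r$. Thus every $B_i$ is an induced subgraph of $H+f$, and $\dim(B_i)\le n$. $\square$

For $n\ge 2$, a tree has dimension at most $n$ if and only if its maximum degree is at most $n$ [1, Lemma 8]. Together with Proposition 3, this gives the following statement, whose "if" part is the finite counterpart, for trees, of [3, Lemma 16].

**Corollary 4.** *Let $T$ be a tree of maximum degree $n+1\ge3$. Then $\square^nK_k$ is $T$-induced-saturated for all sufficiently large $k$ if and only if $T$ has exactly one vertex of degree $n+1$.*

A similar extension to longer paths is noted for subdivisions in [1], and it is immediate for all of $\mathcal F(n)$.

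**Proposition 5.** *Theorem B remains true if the legs of $T$ have arbitrary, possibly different, lengths of at least $n+2$.*

*Proof.* Insert the required number of steps between W1) and W2), writing unused letters of $X_i$ alternately in positions $n$ and $m(i)$. It is still true that no position returns to an earlier letter and that consecutive steps change different positions. Condition (1) holds, and every vertex strictly between $w_i$ and $v_i$ has letters of $X_i$ in two positions. The rest of Section 4 is unchanged. $\square$

# 6 Concluding remarks

In both theorems, the embeddings needed for the $n-1$ types of non-edges all come from the embedding needed for edges. Lemma 2 uses very little about $H$ away from $r$, so it may apply to other classes as well.

Our legs use $n+2$ steps because every position is set to zero and two positions first receive a letter of $X_i$. We do not know the smallest leg length for which Theorem B holds.
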